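\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\let\geq\geqslant
\let\leq\leqslant
\let\der\partial
\let\eps\varepsilon
\let\mc\mathcal
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\K{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\PGL{{\operatorname{PGL}_2}}
\def\e{{\boldsymbol e}}

\begin{document}

\title{Factorization of Hasse--Witt determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We factor the Hasse--Witt determinants of the polynomial $\prod_i(t-x_i)^{e_i}$ in characteristic $p$. Each nonzero determinant with $e_i<p$ is an explicit product of differences $x_j-x_i$ times a squarefree polynomial. This gives a positive answer, for every prime $p$, to Kurihara's question on the determinants that are powers of the discriminant. For the determinants attached to cyclic covers of the line with at least five branch points, of prime degree less than $p$, we prove that the squarefree factor is constant or absolutely irreducible.
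\end{abstract}

\maketitle

{\small\noindent
{\it Key words\/}: Hasse--Witt matrix, discriminant, $\F_p$-integrals, cyclic covers, non-ordinary locus

\noindent
{\it 2020 Mathematics Subject Classification\/}: 11C20 (13A35, 14H10, 33C70)\par}

{\small\tableofcontents\par}

\section{Introduction}

In 1958 Igusa proved that for an odd prime $p$ the polynomial
\begin{equation}
\label{deuring}
\sum_{i=0}^{(p-1)/2}\binom{(p-1)/2}{i}^2\lambda^i\ \in\ \F_p[\lambda]
\end{equation}
has simple roots, see \cite{I}. Up to sign, it is the coefficient of $t^{p-1}$ in $(t(t-1)(t-\lambda))^{(p-1)/2}$, and its roots give the supersingular elliptic curves. For a cyclic cover of the line, the single coefficient is replaced by the determinants
\begin{equation}
\label{det}
D_d(\Phi)=\det\big(c_{ip-j}\big)_{i,j=1}^d\,,\qquad
\Phi=\prod_{i=1}^r(t-x_i)^{e_i}=\sum_n c_nt^n,
\end{equation}
see \cite{B,E}. We call them the Hasse--Witt determinants. Bouw \cite{B} used the nonvanishing of minors of such matrices to find the $p$-rank of the generic cover for large $p$.

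The coefficients $c_{ip-j}$ are characteristic $p$ analogs of hypergeometric integrals, see \cite{SV}. Sometimes their determinant is a product of powers of the differences $x_j-x_i$. Varchenko \cite{V} proved a formula of this kind for a full system of solutions of the KZ equations modulo $p$.

Kurihara \cite{Ku} studied the case of equal exponents, $\Phi=f^e$, $f=\prod_i(t-x_i)$. He introduced the set $\mc A(p)$ of triples $(r,e,d)$, with $r\geq2$, $e\geq1$, $1\leq d\leq p$, for which
\begin{equation}
\label{power}
D_d(f^e)=c\prod_{1\leq i<j\leq r}(x_j-x_i)^g,\qquad c\in\F_p^\times,\quad g>0.
\end{equation}
He found an explicit subset $\mc B(p)\subset\mc A(p)$ and asked whether $\mc A(p)=\mc B(p)$ for every prime $p$. He proved this for $p<200000$ and for $p=2\pi+1$ with $\pi$ prime. He also showed that the two sets have the same triples with $r=2$ or $r\nmid p-1$.

We prove that $\mc A(p)=\mc B(p)$ for all $p$, see Theorem \ref{thm K}. This follows from Theorem \ref{thm fact}, which applies to arbitrary exponents $e_i<p$. It gives the exact power of every difference $x_j-x_i$ in $D_d(\Phi)$ and says that the remaining factor $H$ is squarefree. Igusa's theorem is a special case.

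The polynomial \eqref{deuring} corresponds to four branch points and splits into linear factors over $\overline{\F}_p$. Theorem \ref{thm irr} shows that with five or more branch points $H$ is absolutely irreducible, unless it is constant. Achter and Pries \cite{AP} asked about the number of components of the $p$-rank strata of hyperelliptic curves. Theorem \ref{thm cov} treats the analogous question for the non-ordinary divisor in families of cyclic covers of odd prime degree less than $p$.

Section \ref{sec prel} fixes the notation. Section \ref{sec main} states the theorems, answers Kurihara's question, and relates determinants of different sizes. We prove Theorem \ref{thm fact} in Section \ref{sec zeros} and Theorem \ref{thm irr} in Section \ref{sec irr}. Cyclic covers are the subject of Section \ref{sec cov}.

\section{Preliminary remarks}
\label{sec prel}

We work over an algebraically closed field $\K$ of characteristic $p$ and write
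\[
q=p-1,\qquad y_+=\max(y,0).
\]

\subsection{$\F_p$-Integrals}

We use the notation of \cite[Section 2]{RV}. For $l\geq1$, the coefficient of $t^{lp-1}$ in a polynomial $P(t)$ is denoted by $\int_{[l]_p}P\,dt$. It is zero if $P$ is the derivative of a polynomial. Wilson's theorem gives
\begin{equation}
\label{cartier}
\sum_{l\geq1}t^{(l-1)p}\int_{[l]_p}P\,dt=-\frac{d^{\,p-1}P}{dt^{\,p-1}}\,.
\end{equation}

The binomial theorem gives the $\F_p$-beta integral, cf. \cite{V,RV}. If $0\leq s,b\leq q$ and $s+b\geq q$, then
\begin{equation}
\label{beta}
\int_{[1]_p}t^s(t-x)^b\,dt=\binom{b}{q-s}(-x)^{s+b-q}\ \neq\ 0\quad\text{in }\F_p[x].
\end{equation}

\subsection{Hasse--Witt determinants}

For a polynomial $\Phi(t)$ set
\[
M_d(\Phi)=\Big(\int_{[i]_p}t^{j-1}\Phi\,dt\Big)_{i,j=1}^d\,,\qquad
D_d(\Phi)=\det M_d(\Phi),\qquad D_0(\Phi)=1.
\]
This agrees with \eqref{det}, where $c_n=0$ for $n<0$. The matrix in \cite{Ku} has the same columns in the opposite order. If $\deg\Phi<dq$, then the last row is zero and $D_d(\Phi)=0$.

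\begin{lem}
\label{lem transl}
If $\deg\Phi\leq(d+1)q$, then $D_d(\Phi(t+z))=D_d(\Phi(t))$.
\end{lem}

\begin{proof}
If $\deg u<d$, then $\deg(u\Phi)\leq(d+1)p-2$. By \eqref{cartier}, $M_d(\Phi)$ is the matrix of the map $u\mapsto-(u\Phi)^{(p-1)}$ from the span of $1,t,\dots,t^{d-1}$ to the span of $1,t^p,\dots,t^{(d-1)p}$. A translation commutes with differentiation and acts on both spaces by unitriangular matrices.
\end{proof}

\section{Factorization formulas}
\label{sec main}

\subsection{Admissible parameters}

Let $d\geq0$ and $\e=(e_1,\dots,e_r)\in\Z^r$ with $0\leq e_i\leq q$. For $I\subset\{1,\dots,r\}$ put
\[
e_I=\sum_{i\in I}e_i,\qquad \Phi_I=\prod_{i\in I}(t-x_i)^{e_i}.
\]
For $I=\{1,\dots,r\}$ we write $|\e|$ and $\Phi$. Set $D_{\e,d}=D_d(\Phi)\in\F_p[x_1,\dots,x_r]$. The pair $(\e,d)$ is called
\begin{itemize}
\item {\it admissible} if $|\e|\geq dq$,
\item {\it geometric} if $dq\leq|\e|\leq(d+1)q$,
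\item {\it balanced} if $|\e|=(d+1)q$,
\item {\it strict} if $0<e_i<q$ for all $i$.
\end{itemize}
For an admissible pair, $D_{\e,d}$ is homogeneous of degree
\begin{equation}
\label{deg}
\sum_{i=1}^d(|\e|-iq).
\end{equation}
For a geometric pair, it is invariant under simultaneous translations of $x_1,\dots,x_r$, by Lemma \ref{lem transl}.

\subsection{Main theorems}

\begin{thm}
\label{thm fact}
For an admissible pair $(\e,d)$ we have
\begin{equation}
\label{fact}
D_{\e,d}=H_{\e,d}\prod_{1\leq i<j\leq r}(x_j-x_i)^{g_{ij}},
\end{equation}
where $g_{ij}=(e_i+e_j-q)_+$ if the pair is geometric, and $g_{ij}=0$ otherwise. The polynomial $H_{\e,d}$ is nonzero, squarefree, and not divisible by any difference $x_j-x_i$.
\end{thm}

If $|\e|=dq$ and $d\geq 1$, then the last row of $M_d(\Phi)$ is $(0,\dots,0,1)$ and $D_{\e,d}=D_{\e,d-1}$. So among geometric pairs it suffices to consider those with $|\e|>dq$.

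\begin{thm}
\label{thm irr}
Let $(\e,d)$ be strict and $dq<|\e|\leq(d+1)q$. Put $N=r$ if the pair is balanced, and $N=r+1$ otherwise. Then $0\leq d\leq N-2$, and $H_{\e,d}$ is constant if and only if $d=0$ or $d=N-2$. If $0<d<N-2$ and $N\geq5$, then $H_{\e,d}$ is irreducible in $\K[x_1,\dots,x_r]$.
\end{thm}

The number $N$ counts the branch points, including infinity in the unbalanced case.

\begin{example}
Let $p$ be odd, $\e=(q/2,q/2,q/2)$, $d=1$. Then $N=4$, and $H_{\e,1}(0,1,\lambda)$ is the polynomial \eqref{deuring} up to sign. Thus the assumption $N\geq5$ is needed.

Let $p=5$, $\e=(1,1,2,2)$, $d=1$. Then $N=5$ and
\[
H_{\e,1}(x_1,x_2,0,1)=(x_1+2)(x_2+2)+2 .
\]
\end{example}

\subsection{Powers of the discriminant}

\begin{thm}
\label{thm K}
Let $r\geq2$, $e\geq1$, $d\geq1$. Formula \eqref{power} holds for some $c$ and $g$ if and only if $q/2<e\leq q$ and one of the following conditions is satisfied:
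\begin{enumerate}
\item[(i)] $d=r$ and $e=q$;
\item[(ii)] $d=r-1$ and $r(q-e)\leq q$;
\item[(iii)] $d=r-2$ and $r(q-e)=q$.
\end{enumerate}
In these cases $g=2e-q$.
\end{thm}

The triples on this list with $d\leq p$ form Kurihara's set $\mc B(p)$. Hence $\mc A(p)=\mc B(p)$ for every prime $p$. For these triples the ``if'' part is \cite[Theorem 1]{Ku}, where the constant $c$ is also computed.

\begin{proof}
We use Theorem \ref{thm fact}. If $e\geq p$, then the first row of $M_d(f^e)$ vanishes at $x_1=0$, and \eqref{power} fails. So let $e\leq q$. If the pair $((e,\dots,e),d)$ is not admissible, the determinant is zero. Therefore \eqref{power} holds if and only if the pair is geometric, $g=2e-q>0$, and $H_{\e,d}$ is constant. By \eqref{deg}, the last condition reads
\begin{equation}
\label{count}
\sum_{i=1}^d(re-iq)=(2e-q)\binom r2=\sum_{i=1}^{r-1}(re-iq).
\end{equation}

A geometric pair has $d\leq r$. For $d=r$ the pair is geometric exactly in case (i), and for $d=r-1$ exactly in case (ii). In both cases \eqref{count} holds. If $d\leq r-2$ and the pair is geometric, then the numbers $re-iq$, $i=d+1,\dots,r-1$, are nonpositive and strictly decreasing. Their sum vanishes if and only if $d=r-2$ and $re=(r-1)q$. This is case (iii), in which the pair is indeed geometric.
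\end{proof}

\subsection{Relation between determinants of different sizes}

Put $\nu_d(y)=\sum_{i=1}^d(y-iq)_+$.

\begin{thm}
\label{thm coll}
Let $\{1,\dots,r\}=I\sqcup J$, $\,a=\min(d,\lfloor e_I/q\rfloor)$, $\,s=e_I-aq$. After the substitution $x_i\mapsto\eps x_i$, $i\in I$, the polynomial $D_{\e,d}$ becomes
\begin{equation}
\label{coll}
\eps^{\nu_d(e_I)}\Big(\Phi_J(0)^a\,D_a(\Phi_I)\,D_{d-a}(t^s\Phi_J)+O(\eps)\Big).
\end{equation}
\end{thm}

\begin{proof}
Let $c^I_n$, $c^J_n$ be the coefficients of $\Phi_I$, $\Phi_J$ before the substitution, and let $c_n$ be those of $\Phi$ after it. For every $n\in\Z$ we have
\[
\eps^{n-e_I}c_n=\sum_{l\geq0}\eps^l\,c^I_{n-l}\,c^J_l=c^I_n\,\Phi_J(0)+O(\eps).
\]
Also, $c_n$ is a polynomial in $\eps$, whose value at $\eps=0$ is the coefficient of $t^n$ in $t^{e_I}\Phi_J$.

For $i,j\leq a$ multiply the $i$-th row of the matrix $(c_{ip-j})$ by $\eps^{ip-a-e_I}$ and the $j$-th column by $\eps^{a-j}$. This multiplies the determinant by $\eps^{-\nu_d(e_I)}$. All the new entries are polynomials in $\eps$. At $\eps=0$ the upper left $a\times a$ block is $\Phi_J(0)M_a(\Phi_I)$ and the upper right block is zero. The lower right block is $M_{d-a}(t^s\Phi_J)$, because $ip-j-aq=(i-a)p-(j-a)$.
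\end{proof}

\begin{cor}
\label{cor nonzero}
If $(\e,d)$ is admissible, then $D_{\e,d}\neq0$.
\end{cor}

\begin{proof}
We use induction on $r$ and may assume $d\geq1$, so that $r\geq 1$. Take $J=\{r\}$ in \eqref{coll}. Then $\Phi_J(0)\neq0$, and $D_a(\Phi_I)\neq0$ by induction. Since $e_I\geq(d-1)q$, we have $a=d$ or $a=d-1$. In the first case the last factor is $1$. In the second case $s<q\leq s+e_r$, and the last factor is the nonzero integral \eqref{beta}.
\end{proof}

\begin{cor}
\label{cor lead}
If $(\e,d)$ is geometric, then the coefficient of $\eps^{\nu_d(e_I)}$ in \eqref{coll} is nonzero for every $I$.
\end{cor}

\begin{proof}
By Corollary \ref{cor nonzero}, only the last factor needs attention, and only if $a<d$. Then $s<q$. Let $\e'$ consist of $s$ and the $e_j$, $j\in J$. The pair $(\e',d-a)$ is geometric, so $D_{\e',d-a}$ is nonzero and translation invariant. It remains nonzero when the variable with exponent $s$ is set to $0$.
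\end{proof}

\section{Zeros on the configuration space}
\label{sec zeros}

Let $U\subset\K^r$ be the set of points with distinct coordinates, and let $f=\prod_{i=1}^r(t-x_i)$. In this section $(\e,d)$ is admissible and $M=M_d(\Phi)$. We identify a column vector $u\in\K^d$ with the polynomial $\sum_ju_jt^{j-1}$.

\subsection{Derivatives of the Hasse--Witt matrix}

The next lemma is an explicit form of the classical principle that the variation of a Hasse--Witt matrix is governed by the Kodaira--Spencer map, cf. \cite{I,Ko}.

\begin{lem}
\label{lem der}
Fix $x\in U$. There is an injective linear map $v\mapsto h_v$ from the space of row vectors with $vM=0$ to the space of polynomials in $t$ of degree at most $r-d-2$, with the following properties.
\begin{enumerate}
\item[(i)] For all $u\in\K^d$ and $i=1,\dots,r$,
\begin{equation}
\label{KS}
v\,\frac{\der M}{\der x_i}\,u=\frac{u(x_i)\,h_v(x_i)}{f'(x_i)}\,.
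\end{equation}
\item[(ii)] The polynomial $h_vf^q/\Phi$ is the derivative of a polynomial.
\item[(iii)] If the pair is balanced, then $\deg h_v\leq r-d-3$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $V=\sum_{l=1}^dv_lt^{-lp}$. For a polynomial $P$, the sum $\sum_lv_l\int_{[l]_p}P\,dt$ is the coefficient of $t^{-1}$ in $VP$. Write
\[
V\Phi=A+B,\qquad A\in\K[t],\quad B\in t^{-1}\K[t^{-1}].
\]
The condition $vM=0$ means that $B=O(t^{-d-1})$ at infinity.

Let $w=f\Phi'/\Phi=\sum_ie_if/(t-x_i)$. Since $V'=0$, the operator $P\mapsto fP'-wP$ annihilates $V\Phi$. Define
\[
h_v=fA'-wA=wB-fB'.
\]
The first expression shows that $h_v$ is a polynomial. The second shows that $\deg h_v\leq r-d-2$, and that the coefficient of $t^{r-d-2}$ is $|\e|+d+1$ times the coefficient of $t^{-d-1}$ in $B$. For a balanced pair $|\e|+d+1=(d+1)p$, which proves (iii). We have
\[
(A/\Phi)'=\frac{h_v}{f\Phi}\,,\qquad\text{so}\qquad \frac{h_vf^q}{\Phi}=\Big(\frac{f^pA}{\Phi}\Big)'.
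\]
This proves (ii).

Suppose that $h_v=0$ and $v\neq0$. Then $A/\Phi\in\K(t^p)$. Its finite poles have orders less than $p$, so it is a polynomial. Hence $B/\Phi=V-A/\Phi$ is a nonzero Laurent polynomial with all exponents at least $-dp$. The degree of $B$ at infinity is then at least $|\e|-dp\geq-d$, a contradiction. So the map is injective.

The left-hand side of \eqref{KS} is the coefficient of $t^{-1}$ in the Laurent polynomial $-e_iu\,(A+B)/(t-x_i)$. Expand both summands at infinity. The summand with $B$ is $O(t^{-3})$, and the summand with $A$ contributes $-e_iu(x_i)A(x_i)$. Since $h_v(x_i)=-e_if'(x_i)A(x_i)$, we get (i).
\end{proof}

\begin{thm}
\label{thm sing}
The set of points of $U$ at which $D_{\e,d}$ and its differential both vanish has codimension at least $3$.
\end{thm}

\begin{proof}
Let $Z_c\subset U$ be the locus where $M$ has corank exactly $c\geq1$, and let $x\in Z_c$. Choose constant bases in which $M(x)$ is the direct sum of an invertible matrix and the zero $c\times c$ matrix. Near $x$, let $S$ be the Schur complement of the invertible block. Then $Z_c$ is given by $S=0$, and $D_{\e,d}$ is a unit times $\det S$. The differentials at $x$ of the entries of $S$ are the covectors $v\,dM\,u$, where $v$ and $u$ run through bases of the left and right kernels of $M(x)$.

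The polynomials $uh_v$ have degree less than $r$, so they are determined by their values at $x_1,\dots,x_r$. By \eqref{KS}, the covectors $v\,dM\,u$ and the polynomials $uh_v$ span spaces of the same dimension. A $c$-dimensional space of polynomials contains elements of $c$ distinct degrees. Applying this to the $u$ and to the $h_v$, we find products of at least $2c-1$ distinct degrees. Thus $Z_c$ has codimension at least $2c-1$, and the differential of $D_{\e,d}$ does not vanish on $Z_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm fact}}

We have $D_{\e,d}\neq0$ by Corollary \ref{cor nonzero}. By Theorem \ref{thm sing}, a repeated irreducible factor has no zeros in $U$, so it is a difference. It remains to find the exponent $g$ of, say, $x_2-x_1$.

Let the pair be geometric, and write $D_{\e,d}=(x_2-x_1)^gG$. The polynomial $G$ is translation invariant, so $G(0,0,x_3,\dots,x_r)\neq0$. Corollary \ref{cor lead} with $I=\{1,2\}$ gives $g=\nu_d(e_1+e_2)=(e_1+e_2-q)_+$.

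Let $|\e|>(d+1)q$, and put $x_1=x_2=y$. If $e_1+e_2\leq q$, the determinant stays nonzero by Corollary \ref{cor nonzero}. Otherwise $\Phi=(t^p-y^p)\tilde\Phi$, where all exponents in $\tilde\Phi$ lie between $0$ and $q$, and $\deg\tilde\Phi=|\e|-p\geq dq$. If $R_1,\dots,R_d$ are the rows of $M_d(\tilde\Phi)$ and $R_0=0$, then the rows of $M_d(\Phi)$ are $R_{i-1}-y^pR_i$. Hence
\[
D_d(\Phi)=(-y^p)^dD_d(\tilde\Phi)\neq0,
\]
again by Corollary \ref{cor nonzero}. In both cases $g=0$.
\qed

\subsection{Duality}

Let $(\e,d)$ be strict and balanced. Put $\hat e_i=q-e_i$ and $\hat d=r-2-d$. Then $|\hat\e|=(\hat d+1)q>0$. So $\hat d\geq0$, and $(\hat\e,\hat d)$ is also strict and balanced.

\begin{thm}
\label{thm dual}
The polynomials $H_{\e,d}$ and $H_{\hat\e,\hat d}$ are proportional.
\end{thm}

\begin{proof}
Suppose that $D_{\e,d}(x)=0$ at $x\in U$, and take $v\neq0$ with $vM=0$. By parts (ii) and (iii) of Lemma \ref{lem der}, $h_v$ is a nonzero vector in the right kernel of $M_{\hat d}(f^q/\Phi)$. Hence $D_{\hat\e,\hat d}(x)=0$. By symmetry, $H_{\e,d}$ and $H_{\hat\e,\hat d}$ have the same zeros in $U$. Both are squarefree and prime to all differences.
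\end{proof}

\begin{rem}
Theorem \ref{thm dual} is a characteristic $p$ counterpart of Dixon's transformation of multiple integrals \cite{D}. For equal exponents, compare the experimental observations in \cite[Section 5.1]{Ku}.
\end{rem}

\section{Irreducibility}
\label{sec irr}

Until Section \ref{sec unbal} the pair $(\e,d)$ is strict and balanced. We write $H=H_{\e,d}$. As we have just seen, $0\leq d\leq r-2$.

\subsection{The divisor on $(\PP^1)^r$}

Let $\Delta_{ij}$ and $\Delta_{ijk}$ denote the diagonals $x_i=x_j$ and $x_i=x_j=x_k$ in $(\PP^1)^r$. Let $\mc H$ be the closure of the hypersurface $H=0$.

\begin{lem}
\label{lem inv}
The divisor $\mc H$ is $\PGL$-invariant and has multidegree $(h_1,\dots,h_r)$, where
\[
h_i=de_i-\sum_{j\neq i}(e_i+e_j-q)_+\,.
\]
\end{lem}

\begin{proof}
In homogeneous coordinates $(x_i:y_i)$, the polynomial $D_d\big(\prod_i(y_it-x_i)^{e_i}\big)$ defines a divisor $\mc D$ of multidegree $(de_1,\dots,de_r)$. It is invariant under translations by Lemma \ref{lem transl}, and under dilations by homogeneity. Exchanging all $x_i$ with $y_i$ replaces $c_n$ by $(-1)^{|\e|}c_{|\e|-n}$. Since
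\[
|\e|-(ip-j)=(d+1-i)p-(d+1-j),
\]
this changes the determinant at most by a sign. So $\mc D$ is $\PGL$-invariant. The group is connected, so every component of $\mc D$ is invariant, and none is of the form $x_i=\infty$. By Theorem \ref{thm fact}, $\mc D=\mc H+\sum_{i<j} g_{ij}\Delta_{ij}$.
\end{proof}

\begin{lem}
\label{lem pos}
If $d=0$ or $d=r-2$, then $H$ is constant. Otherwise $h_i>0$ for all $i$.
\end{lem}

\begin{proof}
The case $d=0$ is clear, and the case $d=r-2$ follows from Theorem \ref{thm dual}. Let $0<d<r-2$. Fix $i$, let $S$ be the set of $j\neq i$ with $e_i+e_j>q$, and let $T$ be the set of the other $j\neq i$. Using $e_i+e_S+e_T=(d+1)q$, we get two expressions:
\[
h_i=(d-|S|)\,e_i+\sum_{j\in S}(q-e_j)=(|S|-d-1)(q-e_i)+e_T .
\]
The first is positive if $|S|\leq d$, since $d>0$. The second is positive if $|S|\geq d+1$, since $|S|+|T|=r-1>d+1$.
\end{proof}

\subsection{Behavior along the diagonals}

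\begin{lem}
\label{lem two}
Write $e_1+e_2=aq+s$ with $0\leq s<q$. Put $\e'=(s,e_3,\dots,e_r)$ and $H'=H_{\e',d-a}$. Then $(\e',d-a)$ is balanced, and
\begin{equation}
\label{two}
H(y,y,x_3,\dots,x_r)=c\,H'(y,x_3,\dots,x_r)\prod_{k\geq3}(x_k-y)^{\gamma_k}
\end{equation}
for some $c\in\F_p^\times$ and $\gamma_k\geq0$. Here $r\geq3$.
\end{lem}

\begin{proof}
Since $e_1+e_2<(d+1)q$, the numbers $a,s$ are those of Theorem \ref{thm coll} for $I=\{1,2\}$. By translation invariance we may put $y=0$. Compare the leading terms in $\eps$ of \eqref{fact} and \eqref{coll}. The factor $D_a(\Phi_I)$ is a nonzero constant times $(x_2-x_1)^{g_{12}}$, and $\Phi_J(0)$ is a monomial. By Theorem \ref{thm fact} for $(\e',d-a)$, the factor $D_{d-a}(t^s\Phi_J)$ is a monomial times
\[
H'(0,x_3,\dots,x_r)\prod_{3\leq k<l}(x_l-x_k)^{g_{kl}},
\]
with the same exponents $g_{kl}$ as in \eqref{fact}. Cancelling the differences gives \eqref{two} with integers $\gamma_k$. They are nonnegative because $H'$ is prime to $x_k-y$.
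\end{proof}

If $s>0$, the pair $(\e',d-a)$ is strict. If $s=0$, then $H'$ does not depend on $y$ and is the polynomial of the strict balanced pair $((e_3,\dots,e_r),d-a)$. In both cases Lemma \ref{lem pos} gives:
\begin{equation}
\label{dich}
H'\ \text{is constant, or it has positive degree in each of}\ x_3,\dots,x_r .
\end{equation}

\begin{lem}
\label{lem three}
Let $r\geq 4$. For general $z_3,\dots,z_r\in\K$ and each $k\geq3$, the lowest homogeneous part of $H(x_1,x_2,z_3,\dots,z_r)$ at the point $(z_k,z_k)$ is squarefree.
\end{lem}

\begin{proof}
We may assume that $k=3$ and $z_3=0$. Apply Theorem \ref{thm coll} and Corollary \ref{cor lead} to $I=\{1,2,3\}$. The lowest homogeneous part of $D_{\e,d}$ in $x_1,x_2,x_3$ is $D_a(\Phi_I)$ times a nonzero polynomial in $x_4,\dots,x_r$. The pair $((e_1,e_2,e_3),a)$ is geometric, so
\[
D_a(\Phi_I)=H_I(x_1,x_2,x_3)\prod_{i<j\leq3}(x_j-x_i)^{g_{ij}},
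\]
where $H_I$ is squarefree, homogeneous and translation invariant. By \eqref{fact}, the lowest homogeneous part of $H$ in $x_1,x_2,x_3$ is $H_I$ times a nonzero polynomial in $x_4,\dots,x_r$. Finally, $H_I(x_1,x_2,0)$ is nonzero and squarefree by translation invariance.
\end{proof}

\subsection{Proof of Theorem \ref{thm irr} for balanced pairs}

Lemma \ref{lem pos} determines when $H$ is constant. Let $r\geq5$ and $0<d<r-2$. Suppose that $H$ is reducible. Since it is squarefree, $\mc H=\mc K+\mc L$, where $\mc K$ and $\mc L$ are nonzero effective divisors with no common component. Both are $\PGL$-invariant. Denote their multidegrees by $(a_i)$ and $(b_i)$, so that $a_i+b_i=h_i>0$.

\smallskip
{\it Step 1. The intersection $\mc K\cap\mc L$ is a union of triple diagonals.}
Let $W$ be a component of the intersection. It has codimension $2$ and is $\PGL$-invariant, so it meets $\K^r$. The differential of $D_{\e,d}$ vanishes on $W\cap\K^r$, so $W$ does not meet $U$, by Theorem \ref{thm sing}. Hence $W$ is a divisor in some diagonal, say $\Delta_{12}$, and the restriction of $H$ to $\Delta_{12}$ vanishes along $W$ to order at least $2$. The polynomial $H'$ in \eqref{two} is squarefree, so $W=\Delta_{12k}$ for some $k$.

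\smallskip
{\it Step 2. B\'ezout's theorem.}
Fix general $z_3,\dots,z_r\in\K$. Restrict $\mc K$ and $\mc L$ to the surface $\PP^1\times\PP^1$ with coordinates $x_1,x_2$. We get curves $K$ and $L$, possibly empty, of bidegrees $(a_1,a_2)$ and $(b_1,b_2)$. By Step 1 they can meet only at the points $P_k=(z_k,z_k)$, $k\geq3$. Let $m_k$ and $n_k$ be their multiplicities at $P_k$. By Lemma \ref{lem three}, the curves have no common tangent at $P_k$, so their intersection number there is $m_kn_k$.

Since $\mc H$ contains no $\Delta_{ij}$, neither curve contains the diagonal $x_1=x_2$ or a line $x_1=z_k$ or $x_2=z_k$. Intersecting with the diagonal and with these lines gives
\[
\sum_km_k\leq a_1+a_2,\qquad n_k\leq\min(b_1,b_2).
\]
Therefore
\begin{equation}
\label{bezout}
\begin{aligned}
a_1b_2+a_2b_1=\sum_km_kn_k&\leq\min(b_1,b_2)\sum_km_k\\
&\leq\min(b_1,b_2)\,(a_1+a_2)\leq a_1b_2+a_2b_1 .
\end{aligned}
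\end{equation}
All three inequalities are equalities. The same holds for any pair of indices in place of $1,2$, and with $\mc K$ and $\mc L$ exchanged.

\smallskip
{\it Step 3. The multidegrees.}
The last equality in \eqref{bezout} shows that $a_i>0$ implies $b_j\leq b_i$ for all $j$. Thus $a_i>0$ implies $b_i=\max_jb_j>0$. In the same way, $b_i>0$ implies $a_i=\max_ja_j>0$. Since $a_i+b_i>0$ for every $i$, there are positive integers $\alpha,\beta$ with
\[
a_i=\alpha,\qquad b_i=\beta,\qquad h_i=h:=\alpha+\beta\qquad\text{for all }i.
\]
The first equality in \eqref{bezout} now shows that $m_k>0$ implies $n_k=\beta$. By symmetry, $n_k>0$ implies $m_k=\alpha$. The second equality gives $\sum_km_k=2\alpha$. Hence there are two indices, say $k=3,4$, for which $m_k+n_k=h$.

\smallskip
{\it Step 4. The contradiction.}
By Step 3, in \eqref{two} we have $\gamma_3,\gamma_4\geq h$. The restriction of $\mc H$ to $\Delta_{12}$ is $\PGL$-invariant, so it has no components at infinity. Therefore the left-hand side of \eqref{two} has degree exactly $2h$ in $y$ and exactly $h$ in each $x_k$. Counting the degree in $y$, we get $\gamma_5=0$. Counting the degrees in $x_3$ and $x_5$, we find that $H'$ has degree $0$ in $x_3$ and degree $h>0$ in $x_5$. This contradicts \eqref{dich}.
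\qed

\subsection{Proof of Theorem \ref{thm irr} for unbalanced pairs}
\label{sec unbal}

Let $dq<|\e|<(d+1)q$. Add a variable $y$ with exponent $(d+1)q-|\e|$. This gives a strict balanced pair $(\tilde\e,d)$ with $N=r+1$ variables. In the homogeneous coordinates of Lemma \ref{lem inv}, its determinant at $y=\infty$ is $\pm D_{\e,d}$. By $\PGL$-invariance, for distinct $x_1,\dots,x_r,y\in\K$ we have
\[
H_{\tilde\e,d}(x_1,\dots,x_r,y)=0\quad\Longleftrightarrow\quad
H_{\e,d}\Big(\frac1{x_1-y},\dots,\frac1{x_r-y}\Big)=0 .
\]
The map $(x,y)\mapsto\big((1/(x_i-y))_i\,,\,y\big)$ identifies the configuration space of $r+1$ points of $\K$ with $U^\circ\times\K$, where $U^\circ\subset U$ is the set of points with nonzero coordinates. The polynomial $H_{\e,d}$ is translation invariant and prime to all differences, so every component of its zero set meets $U^\circ$. Hence the squarefree polynomials $H_{\e,d}$ and $H_{\tilde\e,d}$ have the same number of irreducible factors. The theorem follows from the balanced case.
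\qed

\section{Non-ordinary cyclic covers}
\label{sec cov}

Let $\ell<p$ be an odd prime. Let $n_1,\dots,n_r$ be integers with $0<n_i<\ell$ whose sum is divisible by $\ell$. For $x\in U$, let $C_x$ be the smooth projective model of the curve
\[
y^\ell=\prod_{i=1}^r(t-x_i)^{n_i}.
\]
For $\tau\in(\Z/\ell\Z)^\times$, let $\mu_i(\tau)$ be the fractional part of $\tau n_i/\ell$, and put
\[
d(\tau)=\sum_i\mu_i(\tau)-1,\qquad
\phi_\tau=y^{-\tau}\prod_i(t-x_i)^{\lfloor\tau n_i/\ell\rfloor}.
\]
The space of regular differentials on $C_x$ is the direct sum of the eigenspaces $V_\tau$ with bases $t^{j-1}\phi_\tau\,dt$, $j=1,\dots,d(\tau)$, see \cite{B,E}. The curve is ordinary if and only if the Cartier operator is bijective. This operator maps $V_{p\tau}$ to $V_\tau$. So no curve of the family is ordinary unless
\begin{equation}
\label{sig}
d(p\tau)=d(\tau)\quad\text{for all }\tau .
\end{equation}
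Condition \eqref{sig} holds, for example, if $p\equiv1\pmod\ell$.

\begin{thm}
\label{thm cov}
Assume \eqref{sig} and $r\geq5$. Let $Z_\tau\subset U$ be the locus where the Cartier operator $V_{p\tau}\to V_\tau$ is not bijective. Then $Z_\tau=Z_{-\tau}$. If $d(\tau)=0$ or $d(\tau)=r-2$, then $Z_\tau$ is empty. Otherwise it is a nonempty irreducible normal hypersurface.

In particular, the non-ordinary locus of the family has at most $(\ell-1)/2$ irreducible components. For $\ell=3$ it is nonempty and irreducible.
\end{thm}

\begin{proof}
Put $e_i=\lfloor p\mu_i(\tau)\rfloor=p\mu_i(\tau)-\mu_i(p\tau)$ and $d=d(\tau)$. The pair $(\e,d)$ is balanced by \eqref{sig}, and it is strict because $p>\ell$. We have $\phi_{p\tau}=\Phi\,\phi_\tau^p$. Hence the matrix of the Cartier operator $V_{p\tau}\to V_\tau$ consists of the $p$-th roots of the entries of $M_d(\Phi)$. So $Z_\tau$ is the zero set of $H_{\e,d}$ in $U$.

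Replacing $\tau$ by $-\tau$ replaces $(\e,d)$ by $(\hat\e,\hat d)$, so $Z_\tau=Z_{-\tau}$ by Theorem \ref{thm dual}. The statements on emptiness and irreducibility follow from Theorem \ref{thm irr}. By Theorem \ref{thm sing}, the hypersurface $Z_\tau$ is regular in codimension one, so it is normal by Serre's criterion.

If $\ell=3$, then $d(\tau)+1\geq r/3>1$ for both values of $\tau$. Since $d(\tau)+d(-\tau)=r-2$, we get $0<d(\tau)<r-2$.
\end{proof}

\begin{rem}
We do not claim that the hypersurfaces for different pairs $\pm\tau$ are distinct. For $|\e|>(d+1)q$ we have proved that $D_{\e,d}$ is squarefree, but we have not determined its irreducible factors.
\end{rem}

\end{document}
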